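\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\R}{\widehat{R}}
\newcommand{\RR}{\widetilde{R}}
\newcommand{\V}{\mathcal{V}_c(\g_N)}
\newcommand{\Uh}{U_h(\widehat{\g}_N)_c}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[$\phi$-coordinated modules in types $B$, $C$, $D$]
{A short construction of $\phi$-coordinated modules for $h$-adic quantum vertex algebras in types $B$, $C$, $D$}
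\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ko\v{z}i\'{c} proved that every restricted module for a quantum affine algebra of type $B$, $C$ or $D$ is a $\phi$-coordinated module for the $h$-adic quantum vertex algebra attached to the trigonometric $R$-matrix. We give a simpler proof. The module map comes from an action on the space of fields, and its weak associativity follows from one conjugation formula, with no appeal to crossing symmetry.
\end{abstract}

\maketitle
\allowdisplaybreaks

\section{Introduction}

Restricted modules of a fixed level for an affine Kac--Moody Lie algebra are the same as modules for the corresponding universal affine vertex algebra; see, e.g., \cite{Li0}. The search for a quantum analogue of this fact goes back to I.~Frenkel and Jing \cite{FJ}, and it has required two new notions. Etingof and Kazhdan \cite{EK} defined quantum vertex algebras and built examples from $R$-matrices of type $A$. Li \cite{Li3} defined $\phi$-coordinated modules, which match the additive variable of a vertex algebra with the multiplicative spectral parameter of a quantum affine algebra.

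Ko\v{z}i\'{c} combined the two, first in type $A$ \cite{Koz1} and then in types $B$, $C$ and $D$ \cite{Koz2}. The main theorem of the latter paper, \cite[Thm.~4.9]{Koz2}, turns each restricted module $W$ for the quantum affine algebra into a $\phi$-coordinated module for an $h$-adic quantum vertex algebra $\V$. Its proof evaluates both sides of the weak associativity axiom on two monomials in the generating matrix, of lengths $k$ and $m$. This involves ordered products of $km$ $R$-matrices, which crossing symmetry inverts with respect to a partially reversed multiplication. It also involves the $RTT$-relations for the annihilation operators and a comparison of truncations of two forms of the $R$-matrix. Related theorems have since appeared \cite{BBK,BKZ,Koz3}, and to our knowledge they rest on calculations of the same kind. Kong \cite{Kong} has a parallel result for the Drinfeld presentation, which concerns a differently defined quantum vertex algebra.

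In this paper we give a simpler proof of Ko\v{z}i\'{c}'s theorem, stated below as Theorem \ref{main}. There are three steps. First, the associative algebra underlying $\V$ acts on the fields $\alpha(z)$ on $W$ by
$$
T^+(u)\cdot\alpha(z)=L^+(ze^{-u})\,\alpha(z)\,L^-(ze^{-u-hc/2})^{-1},
$$
so the module map can simply be defined by $Y_W(b,z)=b\cdot 1_W$. Next, to each order in $h$ the annihilation operator $T^-(u)$ is a rational function $S(x)$ of $x=e^u$, and
$$
L^-(y)\,Y_W(b,z)\,L^-(y)^{-1}=Y_W\big(S(z/y)b,z\big).
$$
This takes one application of each of two defining relations. Finally, the last formula gives weak associativity on the image of a product of operators $S$. As $S\equiv 1$ modulo $h$, such a product is invertible, and it only remains to clear denominators.

The formula for $Y_W$ is Ko\v{z}i\'{c}'s and is modeled on \cite{EK,RS}. The rationality of the normalized $R$-matrix, which we reprove in Lemma \ref{rat}, was also observed by him. The action in the first step has the shape of the adjoint action of a Hopf algebra, and it deforms the action by normally ordered products familiar from Li's local systems \cite{Li0}. The conjugation formula is a multiplicative matrix analogue of the identities defining the pseudoderivations of \cite[Sect.~1.7]{EK} and the pseudo-endomorphisms and $\Delta$-closed spaces of \cite{Li1}; see \cite{JKLT} for the $\phi$-coordinated setting. No result of those theories is used here.

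From \cite{Koz2} we take only the objects that the theorem is about. In particular, $\V$ is given, and we use nothing about it except its presentation and the two formulas \eqref{Tminus} and \eqref{Y} that define its vertex operators.

\section{Trigonometric \texorpdfstring{$R$}{R}-matrix}

In this section, we describe the $R$-matrix and prove the one property of it that we need. The notation is that of \cite{JLM-C,JLM-BD,Koz2}.

A $\CC[[h]]$-module is topologically free if it has the form $X=X_0[[h]]$ for a complex vector space $X_0$. We then write $X((z))_h=X_0((z))[[h]]$, and we define $X[z^{\pm1}]_h$ and $X((z_1,z_2))_h$ likewise, where $X_0((z_1,z_2))=X_0[[z_1,z_2]][z_1^{-1},z_2^{-1}]$. For such modules, $\Hom$ and $\End$ refer to $\CC[[h]]$-linear maps, and they are again topologically free. A matrix over a topologically free algebra is invertible if it is congruent to $1$ modulo $h$. Subscripts on matrices label copies of $\End\CC^N$ in a tensor product, and the \emph{coefficients} of a matrix of series are the coefficients of its entries. For a matrix series $X(u)$ and a family of variables $u=(u_1,\ldots,u_k)$ we put
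$$
X_{[k]}(u)=X_1(u_1)\cdots X_k(u_k),\qquad X_{[0]}=1.
$$
Expressions such as $z+u$ and $ze^{-u}$ are read componentwise.

Let $\g_N$ be $\mathfrak{o}_{2n+1}$, $\mathfrak{sp}_{2n}$ or $\mathfrak{o}_{2n}$, and let $i'=N+1-i$. For $i\leqslant n$ let $\bar\imath$ be $n-i+\frac12$, $n-i+1$ or $n-i$, respectively, and extend this to all $i$ by $\overline{i'}=-\bar\imath$. In the orthogonal case put $\kappa=N/2-1$ and $\varepsilon_i=1$ for all $i$. In the symplectic case put $\kappa=N/2+1$ and $\varepsilon_i=-\varepsilon_{i'}=1$ for $i\leqslant n$. Set
$$
q=e^{h/2},\qquad \zeta=e^{-\kappa h},\qquad M=\diag(q^{\bar 1},\ldots,q^{\bar N}),\qquad e_{ij}^t=\varepsilon_i\varepsilon_j e_{j'i'}.
$$
The trigonometric $R$-matrix \cite{FR,J} is $\RR(x)=e^{(2\kappa+1)h/2}f(x)R^+(x)$. Here $f(x)$ is the unique solution in $1+x\CC[[x,h]]$ of
\begin{equation}\label{f}
f(x)f(x\zeta)=\frac{1}{(1-xe^{-h})(1-xe^{h})(1-x\zeta)(1-x\zeta^{-1})},
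\end{equation}
and
$$
R^+(x)=q^{-1}(x-1)(x-\zeta)R-(q^{-2}-1)(x-\zeta)P+\zeta(q^{-2}-1)(x-1)Q
$$
with $P=\sum_{i,j}e_{ij}\ot e_{ji}$, $Q=\sum_{i,j}q^{\bar\imath-\bar\jmath}\varepsilon_i\varepsilon_j\,e_{i'j'}\ot e_{ij}$ and
$$
R=\sum_{i,j}q^{\delta_{ij}-\delta_{ij'}}e_{ii}\ot e_{jj}
+(q-q^{-1})\Big(\sum_{i<j}e_{ij}\ot e_{ji}-\sum_{i>j}q^{\bar\imath-\bar\jmath}\varepsilon_i\varepsilon_j\,e_{i'j'}\ot e_{ij}\Big).
$$

We shall work with the ring
$$
\Kc=\CC[x,(1-x)^{-1}].
$$
It embeds in $\CC[[x]]$ by Taylor expansion, and in $\CC((u))$ by $x\mapsto e^{u}$ or by $x\mapsto e^{-u}$. It is stable under $x\partial_x$. Hence, if $p\in\Kc$ and $s$ is a linear combination of $h$ and further formal variables, then $p(xe^s)=e^{s\,x\partial_x}p(x)$ is a power series in these variables over $\Kc$. These shifts are compatible with the embeddings.

\begin{lem}\label{rat}
The entries of $\RR(x)$ lie in $\Kc[[h]]$, and $\RR(x)\equiv 1\bmod h$.
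\end{lem}

\begin{proof}
Write $f(x)=\sum_{l\geqslant0}f_l(x)h^l$. The right hand side of \eqref{f} lies in $\Kc[[h]]$, and setting $h=0$ gives $f_0=(1-x)^{-2}$, a unit of $\Kc$. For $l>0$, the coefficient of $h^l$ on the left is $2f_0f_l$ plus a polynomial in the series $(x\partial_x)^if_m$ with $m<l$. So $f_l\in\Kc$ by induction. Finally, $R^+(x)$ is a polynomial in $x$ which is congruent to $(1-x)^2$ modulo $h$.
\end{proof}

The additive $R$-matrix is $\R(u)=\RR(e^{-u})$, with entries in $\CC((u))[[h]]$. It is the matrix used in \cite{Koz2}, where the scalar factor $f(e^{-u})$ is characterized by equation \eqref{f} at $x=e^{-u}$ and by its value at $h=0$.

\section{Quantum affine algebras and their restricted modules}

In this section, we state the presentation of Jing, Liu and Molev \cite{JLM-C,JLM-BD}, in the $h$-adic form of \cite{Koz2}, and we set up the space of fields on a restricted module.

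Fix $c\in\CC$. The \emph{quantum affine algebra} $\Uh$ is the $h$-adically complete $\CC[[h]]$-algebra whose generators $l^\pm_{ij}(\mp r)$ are collected in the matrices
$$
L^\pm(x)=1\mp h\sum_{i,j=1}^N\sum_{r\geqslant0}e_{ij}\ot l_{ij}^\pm(\mp r)\,x^{\pm r}
$$
and satisfy
\begin{gather}
\RR(x/y)\,L_1^\pm(x)L_2^\pm(y)=L_2^\pm(y)L_1^\pm(x)\,\RR(x/y),\label{LL}\\
\RR(xe^{hc/2}/y)\,L_1^+(x)L_2^-(y)=L_2^-(y)L_1^+(x)\,\RR(xe^{-hc/2}/y),\label{mixed}\\
L^\pm(x)\,M\,L^\pm(x\zeta)^t\,M^{-1}=1.\label{LM}
\end{gather}
The remaining relations, which we shall not use, are $l^+_{ij}(0)=l^-_{ji}(0)=0$ for $i<j$ and $l^-_{ii}(0)-l^+_{ii}(0)=h\,l^+_{ii}(0)l^-_{ii}(0)=h\,l^-_{ii}(0)l^+_{ii}(0)$.

A $\Uh$-module $W$ is \emph{restricted} if it is topologically free, say $W=W_0[[h]]$, and the entries of $L^-(z)w$ lie in $W[z^{\pm1}]_h$ for every $w\in W$. For such $W$ put
$$
\Ec^+=(\End W)[[z]],\qquad \Ec=\Hom(W,W((z))_h),\qquad \Ec^-=\Hom(W,W[z^{\pm1}]_h).
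$$
Under composition, $\Ec^+$ and $\Ec^-$ are algebras, and the space of fields $\Ec$ is an $(\Ec^+,\Ec^-)$-bimodule. Indeed, on a given vector and modulo a given power of $h$, each coefficient of any of the products involved is a finite sum. Both algebras contain $\End W$. They also contain the polynomials in $z$ over $\CC[[h]]$, and these commute with all fields. The matrices
\begin{equation}\label{AB}
A(z,u)=L^+(ze^{-u})\qquad\text{and}\qquad B(z,u)=L^-(ze^{-u-hc/2})
\end{equation}
have entries in $\Ec^+[[u]]$ and $\Ec^-[[u]]$, respectively, and both are congruent to $1$ modulo $h$. In particular, $B(z,u)^{-1}$ has entries in $\Ec^-[[u]]$ as well.

\section{\texorpdfstring{$h$}{h}-adic quantum vertex algebras and their modules}

\subsection{The quantum vertex algebra}
In this subsection we recall the definition of $\V$ from \cite[Sect.~4.1]{Koz2} and put its annihilation operators in rational form.

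\subsubsection{Creation operators}
Let $V=V_0[[h]]$ be the topologically free algebra, with unit $\vac$, whose generators $t_{ij}^{(-s)}$ are collected in the matrix
$$
T^+(u)=1-h\sum_{i,j=1}^N\sum_{s\geqslant1}e_{ij}\ot t_{ij}^{(-s)}u^{s-1}
$$
and whose defining relations are
\begin{gather}
R^+(e^{-u+v})\,T_1^+(u)T_2^+(v)=T_2^+(v)T_1^+(u)\,R^+(e^{-u+v}),\label{TT}\\
T^+(u)\,M\,T^+(u+\kappa h)^t\,M^{-1}=1.\label{TM}
\end{gather}
In \eqref{TT} one may equally use the scalar multiple $\R(u-v)$ of $R^+(e^{-u+v})$. Precisely, $V$ is the quotient of the $h$-adically completed free algebra by the closure of the $h$-saturation of the ideal of relations. So if a matrix series over a topologically free algebra is congruent to $1$ modulo $h$ and satisfies \eqref{TT} and \eqref{TM}, then it is the image of $T^+(u)$ under a homomorphism.

Relation \eqref{TM} is equivalent to
\begin{equation}\label{omega}
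T_1^+(u)\,T_2^+(u+\kappa h)\,\omega=\omega,\qquad\text{where}\quad \omega=\sum_{p=1}^N\varepsilon_p\,q^{\bar p}\,e_p\ot e_{p'}
\end{equation}
and $e_1,\ldots,e_N$ is the standard basis of $\CC^N$. Indeed, in terms of matrix entries both say that $\sum_p\varepsilon_pq^{\bar p}\,t^+_{ip}(u)\,t^+_{jp'}(u+\kappa h)=\delta_{ij'}\varepsilon_iq^{\bar\imath}$ for all $i,j$.

Let $V'$ be the $\CC[[h]]$-span of the coefficients of all $T^+_{[k]}(u)$, $k\geqslant0$. It is contained in $\CC\vac+hV$, so in place of density we use the following observation.

\begin{lem}\label{span}
For every $a\in V$ and $l\geqslant 0$ there are $a'\in V$ and $m\geqslant0$ with $a\equiv a'\bmod h^l$ and $h^ma'\in V'$. Hence a $\CC[[h]]$-linear map from $V$ to a topologically free module is determined by its restriction to $V'$.
\end{lem}

\begin{proof}
The span $V'$ is the subalgebra generated by the elements $h\,t_{ij}^{(-s)}$. So we can take for $a'$ any polynomial in the generators which is congruent to $a$ modulo $h^l$. A map that kills $V'$ then kills $a'$, and therefore sends $a$ to an element divisible by every $h^l$.
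\end{proof}

\subsubsection{Annihilation operators}
The series $T^-(u)\in\End\CC^N\ot\Hom(V,V((u))_h)$ is defined by
\begin{equation}\label{Tminus}
T_0^-(u)\,T^+_{[k]}(v)=R'_1\cdots R'_k\;T^+_{[k]}(v)\,(R''_1\cdots R''_k)^{-1},\qquad k\geqslant0,
\end{equation}
where $R'_i=\R_{i0}(-u+v_i-hc/2)$ and $R''_i=\R_{i0}(-u+v_i+hc/2)$ are expanded in nonnegative powers of $v_i$ and $h$. Thus $T^-(u)\vac=\vac$, and for a single variable $v$ and all $b\in V$ we have
\begin{equation}\label{rec}
T_0^-(u)\,T_1^+(v)\,b=\RR_{10}(e^{u-v+hc/2})\;T_1^+(v)\big(T_0^-(u)b\big)\;\RR_{10}(e^{u-v-hc/2})^{-1}.
\end{equation}
For $b\in V'$ this restates \eqref{Tminus}, because $T_1^+$ commutes with $R'_2,\ldots,R'_k$. It extends to $V$ by Lemma \ref{span}.

Put $V_\Kc=(V_0\ot\Kc)[[h]]$. This module embeds in $V[[x]]$ by Taylor expansion and in $V((u))_h$ by $x\mapsto e^u$.

\begin{lem}\label{S}
There is a matrix $S(x)\in\End\CC^N\ot\Hom(V,V_\Kc)$ such that $T^-(u)=S(e^u)$ and $S(x)\equiv1\bmod h$.
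\end{lem}

\begin{proof}
Identify $V_\Kc$ with its image in $V((u))_h$. The elements $b\in V$ for which $T^-(u)b-b$ has entries in $hV_\Kc$ form a closed submodule containing $\vac$. It suffices to show that this submodule is stable under left multiplication by each generator $t=t_{ij}^{(-s)}$.

For such $b$, the matrix $T_1^+(v)T_0^-(u)b$ has entries in $V_\Kc[[v]]$ and is congruent to the scalar matrix $b$ modulo $h$. By Lemma \ref{rat}, the two $R$-matrices in \eqref{rec} have entries in $\Kc[[v,h]]$, and they are congruent to $1$ modulo $h$ and to each other modulo $h^2$. So they cancel modulo $h^2$, and
$$
T_0^-(u)\,T_1^+(v)\,b\equiv T_1^+(v)\,T_0^-(u)\,b\mod h^2V_\Kc[[v]].
$$
Subtracting $T_0^-(u)b$ and dividing by $h$, we get $T^-(u)\,tb\equiv t\,T^-(u)b\equiv tb$ modulo $hV_\Kc$.
\end{proof}

Extending maps $\Kc$-linearly, we regard $\Hom(V,V_\Kc)$ as an algebra of operators on $V_\Kc$. By the lemma, the matrix
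\begin{equation}\label{Sk}
S_{[k]}(x,u)=S_1(xe^{u_1+hc/2})\cdots S_k(xe^{u_k+hc/2})
\end{equation}
is invertible over $\Hom(V,V_\Kc)[[u_1,\ldots,u_k]]$, and $S_{[k]}(e^z,u)=T^-_{[k]}(z+u+hc/2)$.

\subsubsection{Vertex operator map}
The $h$-adic quantum vertex algebra $\V$, in the sense of \cite{Li2}, is the module $V$ with the vacuum vector $\vac$ and the $\CC[[h]]$-linear vertex operator map $Y(\cdot,z)\colon V\to\Hom(V,V((z))_h)$ defined by
\begin{equation}\label{Y}
Y\big(T^+_{[k]}(u),z\big)=T^+_{[k]}(z+u)\,T^-_{[k]}(z+u+hc/2)^{-1},\qquad k\geqslant 0.
\end{equation}
We omit its braiding, which does not enter the notion of a module.

\subsection{\texorpdfstring{$\phi$}{phi}-coordinated modules}
In this subsection we state and prove the theorem. Throughout, $\phi(z_2,z_0)=z_2e^{-z_0}$.

\subsubsection{Main theorem}
We use the $h$-adic form \cite[Def.~4.8]{Koz2} of Li's definition \cite{Li3}.

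\begin{defn}
A \emph{$\phi$-coordinated $\V$-module} is a topologically free module $W$ with a $\CC[[h]]$-linear map $Y_W(\cdot,z)\colon V\to\Hom(W,W((z))_h)$ such that $Y_W(\vac,z)=1_W$ and the following \emph{weak associativity} holds. For all $a,b\in V$ and $l\geqslant0$ there are $r\geqslant0$ and $G(z_1,z_2)\in\Hom(W,W((z_1,z_2))_h)$ such that, modulo $h^l$,
\begin{align}
(z_1-z_2)^r\,Y_W(a,z_1)\,Y_W(b,z_2)&\equiv G(z_1,z_2),\label{wa1}\\
(z_2e^{-z_0}-z_2)^r\,Y_W\big(Y(a,z_0)b,z_2\big)&\equiv G(z_2e^{-z_0},z_2).\label{wa2}
\end{align}
A \emph{$\phi$-coordinated submodule} is a topologically free $\CC[[h]]$-submodule of $W$ which is stable under the coefficients of all $Y_W(b,z)$.
\end{defn}

\begin{thm}[Ko\v{z}i\'{c}]\label{main}
For any $c\in\CC$, every restricted $\Uh$-module $W$ has exactly one structure of $\phi$-coordinated $\V$-module such that
\begin{equation}\label{YW}
Y_W\big(T^+_{[k]}(u),z\big)=L^+_{[k]}(ze^{-u})\,L^-_{[k]}(ze^{-u-hc/2})^{-1}\qquad\text{for all }k\geqslant1.
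\end{equation}
Every restricted $\Uh$-submodule of $W$ is a $\phi$-coordinated submodule. In particular, if $W$ is irreducible as a $\phi$-coordinated module, then it is irreducible over $\Uh$.
\end{thm}

\begin{proof}
Existence is proved in Lemmas \ref{action} and \ref{assoc} below, and uniqueness follows from Lemma \ref{span}. Let $W_1\subseteq W$ be a restricted submodule, and let $Y_{W_1}$ be its own module map. By \eqref{YW}, the maps $b\mapsto Y_{W_1}(b,z)$ and $b\mapsto Y_W(b,z)|_{W_1}$ from $V$ to $\Hom(W_1,W((z))_h)$ agree on $V'$. By Lemma \ref{span} they are equal, so $W_1$ is a $\phi$-coordinated submodule.
\end{proof}

\begin{rem}
As in \cite{Koz2}, irreducibility over $\Uh$ is tested on restricted submodules. Since $hW$ is a submodule for both structures, it is natural to count only the topologically free submodules $W_1$ with $W_1\cap hW=hW_1$. Such $\Uh$-submodules are automatically restricted, so the theorem covers this convention too.
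\end{rem}

\begin{rem}
The Yang--Baxter equation, crossing symmetry and unitarity of the $R$-matrix are needed to construct $\V$. They play no further part in our proof of Theorem \ref{main}. Neither do the $RTT$-relations for $T^-(u)$ or the quantum vertex algebra axioms for $Y$.
\end{rem}

\subsubsection{Three lemmas}
Fix a restricted module $W$, and recall the matrices $A$ and $B$ of \eqref{AB}.

\begin{lem}\label{action}
There is a $\CC[[h]]$-linear map $Y_W(\cdot,z)\colon V\to\Ec$ such that $Y_W(\vac,z)=1_W$ and
\begin{equation}\label{equiv}
Y_W\big(T^+_{[k]}(u)\,b,z\big)=A_{[k]}(z,u)\,Y_W(b,z)\,B_{[k]}(z,u)^{-1}\qquad\text{for all } b\in V,\ k\geqslant0.
\end{equation}
In particular, it satisfies \eqref{YW}.
\end{lem}

\begin{proof}
Define a matrix $\Theta(u)$ over $(\End\Ec)[[u]]$ by $\Theta(u)\alpha=A(z,u)\,\alpha\,B(z,u)^{-1}$ for $\alpha\in\Ec$. It is congruent to $1$ modulo $h$. Write $A_1=A_1(z,u)$ and $A_2=A_2(z,v)$, and similarly for $B$. Then
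$$
\Theta_1(u)\,\Theta_2(v)\,\alpha=A_1A_2\,\alpha\,(B_1B_2)^{-1}.
$$
After the scalar factor of $\RR$ is cancelled, \eqref{LL} shows that $A$ and $B$ satisfy \eqref{TT}. With $R^+=R^+(e^{-u+v})$ we therefore have
$$
R^+A_1A_2\,\alpha\,(B_1B_2)^{-1}=A_2A_1\,\alpha\,R^+(B_1B_2)^{-1}=A_2A_1\,\alpha\,(B_2B_1)^{-1}R^+,
$$
so $\Theta$ satisfies \eqref{TT}. By \eqref{LM}, $A$ and $B$ satisfy \eqref{TM}, which means that $A_1A_2$ and $B_1B_2$ fix $\omega$ when $v=u+\kappa h$. So $\Theta$ satisfies \eqref{omega}. Hence $T^+(u)\mapsto\Theta(u)$ makes $\Ec$ a module for the associative algebra $V$, and we set $Y_W(b,z)=b\cdot1_W$.
\end{proof}

In the next lemma $S(x)b$ is expanded in $V[[x]]$, and $Y_W(\cdot,z)$ is applied to its coefficients.

\begin{lem}\label{conj}
For every $b\in V$ we have, in $\End\CC^N\ot\Ec[[y^{-1}]]$,
\begin{equation}\label{Ad}
L^-(y)\,Y_W(b,z)\,L^-(y)^{-1}=Y_W\big(S(z/y)\,b,z\big).
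\end{equation}
\end{lem}

\begin{proof}
The identity holds for $b=\vac$. By Lemma \ref{span}, it is enough to show that if it holds for $b$, then it holds for the coefficients of $T^+(v)b$. Put $L_0=L_0^-(y)$, $A_1=A_1(z,v)$, $B_1=B_1(z,v)$ and
$$
R'=\RR_{10}(ze^{-v+hc/2}/y),\qquad R''=\RR_{10}(ze^{-v-hc/2}/y).
$$
Relations \eqref{mixed} and \eqref{LL} give
$$
L_0A_1=R'A_1L_0\,(R'')^{-1}\qquad\text{and}\qquad L_0B_1=R''B_1L_0\,(R'')^{-1}
$$
over $\Ec^+[[y^{-1},v]]$ and $\Ec^-[[y^{-1},v]]$, respectively. Since $R''$ commutes with $Y_W(b,z)$,
\begin{align*}
L_0\,Y_W\big(T_1^+(v)b,z\big)\,L_0^{-1}
&=(L_0A_1)\,Y_W(b,z)\,(L_0B_1)^{-1}\\
&=R'A_1\,L_0\,Y_W(b,z)\,L_0^{-1}\,B_1^{-1}(R'')^{-1}\\
&=R'\;Y_W\big(T_1^+(v)\,S_0(z/y)\,b,z\big)\,(R'')^{-1}\\
&=Y_W\big(S_0(z/y)\,T_1^+(v)\,b,z\big).
\end{align*}
The first equality is \eqref{equiv}, and the third is the hypothesis on $b$ followed by \eqref{equiv}. The last is \eqref{rec}. Indeed, by Lemmas \ref{rat} and \ref{S}, that recursion is an identity over $V_\Kc[[v]]$ with $x=e^u$, so we may expand it in powers of $x$ and put $x=z/y$.
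\end{proof}

\begin{lem}\label{assoc}
The map $Y_W$ is weakly associative.
\end{lem}

\begin{proof}
Conditions \eqref{wa1} and \eqref{wa2} persist when $r$ is increased, so they pass to $\CC[[h]]$-linear combinations of elements $a$. They depend only on $a$ modulo $h^l$, and they hold for $(a,b,l)$ if they hold for $(h^ma,b,l+m)$. By Lemma \ref{span}, we may thus assume that $a$ is a coefficient of $\mathsf T=T^+_{[k]}(u)$. Increasing $l$, we may assume that it is the coefficient of a monomial of degree less than $l$ in each $u_i$. Write $\mathsf S(x)$ for the matrix \eqref{Sk}, and for $d\in V$ put
$$
F_d(z_1,z_2)=A_{[k]}(z_1,u)\,Y_W(d,z_2)\,B_{[k]}(z_1,u)^{-1}.
$$
The coefficients of $F_d$ with respect to $u$ lie in $\Hom(W,W((z_1,z_2))_h)$, because those of its three factors lie in $\Ec^+$, $\Ec$ and $\Ec^-$. We claim that
\begin{align}
Y_W(\mathsf T,z_1)\,Y_W\big(\mathsf S(z_2/z_1)\,d,z_2\big)&=F_d(z_1,z_2),\label{one}\\
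Y_W\big(Y(\mathsf T,z_0)\,\mathsf S(e^{z_0})\,d,z_2\big)&=F_d(z_2e^{-z_0},z_2).\label{two}
\end{align}
Both left hand sides make sense with any $\eta(x)\in V_\Kc$ in place of $\mathsf S(x)d$. Indeed, $Y_W(\eta(z_2/z_1),z_2)$ maps $W$ to $W_0[z_1^{\pm1}]((z_2))[[h]]$, and $\eta(e^{z_0})$ lies in $(V_0\ot\CC((z_0)))[[h]]$.

Applying Lemma \ref{conj} $k$ times, with $y=z_1e^{-u_i-hc/2}$ for $i=k,\ldots,1$, we get
$$
Y_W\big(\mathsf S(z_2/z_1)\,d,z_2\big)=B_{[k]}(z_1,u)\,Y_W(d,z_2)\,B_{[k]}(z_1,u)^{-1}.
$$
Left multiplication by $Y_W(\mathsf T,z_1)=A_{[k]}(z_1,u)B_{[k]}(z_1,u)^{-1}$ gives \eqref{one}. Next, \eqref{Y} says that $Y(\mathsf T,z_0)\,\mathsf S(e^{z_0})\,d=T^+_{[k]}(z_0+u)\,d$. So \eqref{two} is \eqref{equiv} with $u$ replaced by $z_0+u$.

It remains to invert $\mathsf S(x)$. The matrix $\mathsf S(x)^{-1}b$ has entries in $V_\Kc[[u_1,\ldots,u_k]]$. Modulo the ideal $J=(h^l,u_1^l,\ldots,u_k^l)$ it is therefore a finite sum $(1-x)^{-r}\sum_jd_j\,C_j(x)$, where $d_j\in V$ and the $C_j(x)$ are matrices over $\CC[x,u_1,\ldots,u_k,h]$. Hence
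$$
(1-x)^r\,b\equiv\sum_j\big(\mathsf S(x)\,d_j\big)\,C_j(x)\mod J.
$$
Use this with $x=z_2/z_1$ in \eqref{one} and with $x=e^{z_0}$ in \eqref{two}. Modulo $J$, we obtain
\begin{align*}
(1-z_2/z_1)^r\,Y_W(\mathsf T,z_1)\,Y_W(b,z_2)&\equiv\sum_jF_{d_j}(z_1,z_2)\,C_j(z_2/z_1),\\
(1-e^{z_0})^r\,Y_W\big(Y(\mathsf T,z_0)\,b,z_2\big)&\equiv\sum_jF_{d_j}(z_2e^{-z_0},z_2)\,C_j(e^{z_0}).
\end{align*}
Multiply the first congruence by $z_1^r$ and the second by $(z_2e^{-z_0})^r$. This gives \eqref{wa1} and \eqref{wa2}, where $G$ is the coefficient of $z_1^r\sum_jF_{d_j}(z_1,z_2)\,C_j(z_2/z_1)$ that corresponds to $a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBK}
L. Bagnoli, M. Butorac, S. Ko\v{z}i\'{c},
\emph{On two families of quantum vertex algebras of FRT-type},
arXiv:2501.17625.

\bibitem{BKZ}
L. Bagnoli, S. Ko\v{z}i\'{c}, J. Zhang,
\emph{Invariants of the extended twisted $h$-Yangian},
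arXiv:2607.19127.

\bibitem{EK}
P. Etingof, D. Kazhdan,
\emph{Quantization of Lie bialgebras, V},
Selecta Math. (N.S.) \textbf{6} (2000), 105--130; arXiv:math/9808121.

\bibitem{FJ}
I. B. Frenkel, N. Jing,
\emph{Vertex representations of quantum affine algebras},
Proc. Natl. Acad. Sci. USA \textbf{85} (1988), 9373--9377.

\bibitem{FR}
I. B. Frenkel, N. Yu. Reshetikhin,
\emph{Quantum affine algebras and holonomic difference equations},
Comm. Math. Phys. \textbf{146} (1992), 1--60.

\bibitem{J}
M. Jimbo,
\emph{Quantum $R$-matrix for the generalized Toda system},
Comm. Math. Phys. \textbf{102} (1986), 537--547.

\bibitem{JKLT}
N. Jing, F. Kong, H.-S. Li, S. Tan,
\emph{Deforming vertex algebras by vertex bialgebras},
arXiv:2101.01464.

\bibitem{JLM-C}
N. Jing, M. Liu, A. Molev,
\emph{Isomorphism between the $R$-matrix and Drinfeld presentations of quantum affine algebra: type $C$},
J. Math. Phys. \textbf{61} (2020), 031701; arXiv:1903.00204.

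\bibitem{JLM-BD}
N. Jing, M. Liu, A. Molev,
\emph{Isomorphism between the $R$-matrix and Drinfeld presentations of quantum affine algebra: types $B$ and $D$},
SIGMA \textbf{16} (2020), 043; arXiv:1911.03496.

\bibitem{Kong}
F. Kong,
\emph{Quantum affine vertex algebras associated to untwisted quantum affinization algebras},
arXiv:2212.04888.

\bibitem{Koz1}
S. Ko\v{z}i\'{c},
\emph{On the quantum affine vertex algebra associated with trigonometric $R$-matrix},
Selecta Math. (N.S.) \textbf{27} (2021), 45; arXiv:1908.06517.

\bibitem{Koz2}
S. Ko\v{z}i\'{c},
\emph{$h$-adic quantum vertex algebras in types $B$, $C$, $D$ and their $\phi$-coordinated modules},
arXiv:2107.10184.

\bibitem{Koz3}
S. Ko\v{z}i\'{c},
\emph{On the $h$-adic quantum vertex algebras associated with Hecke symmetries},
arXiv:2202.08190.

\bibitem{Li0}
H.-S. Li,
\emph{Local systems of vertex operators, vertex superalgebras and modules},
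J. Pure Appl. Algebra \textbf{109} (1996), 143--195.

\bibitem{Li1}
H.-S. Li,
\emph{A smash product construction of nonlocal vertex algebras},
arXiv:math/0511344.

\bibitem{Li2}
H.-S. Li,
\emph{$\hbar$-adic quantum vertex algebras and their modules},
Comm. Math. Phys. \textbf{296} (2010), 475--523; arXiv:0812.3156.

\bibitem{Li3}
H.-S. Li,
\emph{$\phi$-coordinated quasi-modules for quantum vertex algebras},
Comm. Math. Phys. \textbf{308} (2011), 703--741; arXiv:0906.2710.

\bibitem{RS}
N. Yu. Reshetikhin, M. A. Semenov-Tian-Shansky,
\emph{Central extensions of quantum current groups},
Lett. Math. Phys. \textbf{19} (1990), 133--142.

\end{thebibliography}
\end{document}
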